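\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\proofof}[1]{\noindent{\bf Proof#1:}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{{\bf Vertex operators of the deformed W-algebra and Macdonald's
difference equations: a proof without kernel identities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kazarnovski-Krol showed that matrix elements of products of vertex operators
of the deformed W-algebra are the Harish Chandra solutions of Macdonald's
difference equations. We prove this theorem without a kernel identity,
integration by parts or shifts of contours. One linear relation among the
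columns of Macdonald's determinant shows that a layer of $N$ screening
integrals in $N$ variables is itself a series in the Macdonald operators.
All the equations follow together, for every value of the spectral parameter.
\end{abstract}

\section{Introduction}

Fix $0<q<1$ and $0<k<1$, and put $t=q^k$. Let $T_a$ replace $z_a$ by $qz_a$ in
a function of $z=(z_1,\dots,z_n)$, and let $T_I=\prod_{a\in I}T_a$.
Macdonald's operators are
\begin{equation}
D^m=t^{m(m+1)/2}\sum_{|I|=m}\ \prod_{a\in I,\ b\notin I}
\frac{tz_a-z_b}{z_a-z_b}\ T_I,\qquad m=0,\dots,n.
\label{D}
\end{equation}
They commute pairwise, see refs.\ \cite{Ru}, \cite[Ch.~VI]{Ma}.
For $\lambda\in\mathbb C^n$ with $\lambda_1+\dots+\lambda_n=0$,
Macdonald's system is
\begin{equation}
D^m\phi=t^{m(n+1)/2}\,e_m(q^{\lambda_1},\dots,q^{\lambda_n})\,\phi,
\qquad m=1,\dots,n,
\label{Mac}
\end{equation}
where $e_m$ is the elementary symmetric polynomial. Put
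$\rho=k(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$ and
\begin{equation}
c_k(\nu)=-\,q^{\nu(\nu+k)/2}\,
\frac{\Gamma_q(1-k)}{\Gamma_q(1+\nu)\,\Gamma_q(1-k-\nu)}=c_k(-k-\nu).
\label{c}
\end{equation}

\begin{definition}
Let $w\in S_n$ and $\eta=w\lambda=(\lambda_{w(1)},\dots,\lambda_{w(n)})$.
A Harish Chandra solution with exponent $\eta+\rho$ is a solution
$z^{\eta+\rho}F$ of (\ref{Mac}) in which $F$ is a power series in
$z_1/z_2,\dots,z_{n-1}/z_n$ with constant term $\prod_{a<b}c_k(\eta_a-\eta_b)$,
convergent in the zone
\begin{equation}
0<|z_1|<|z_2|<\dots<|z_n|.
\label{zone}
\end{equation}
\end{definition}
The equations are identities of series. They hold between functions wherever
the shifted points lie in the zone.

Let $\Phi_{h_1}(z),\dots,\Phi_{h_n}(z)$ be the vertex operators of
ref.\ \cite{AJMP}. They and the function $g_1$ are described in
section \ref{sec3}. For $\mu=\lambda/k$ put
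\begin{equation}
M_k(z)=\prod_a z_a^{-(a-\frac12)k\frac{n-1}n}\prod_{a<b}g_1(z_a/z_b)^{-1}\
\langle\mu|\Phi_{h_{w(n)}}(z_n)\cdots\Phi_{h_{w(1)}}(z_1)|\mu\rangle .
\label{M}
\end{equation}
We give a new proof of the main result of Kazarnovski-Krol \cite{KK}.

\medskip
\noindent{\bf Theorem.} {\it The function $(z_1\cdots z_n)^{k(n-1)/2}M_k(z)$
is a Harish Chandra solution with exponent $w\lambda+\rho$.}
\medskip

The full statement, which includes a second realization of the solutions, is
theorem \ref{th1}. The matrix element is a composition of layers of screening
integrals, each of which turns a series in $N-1$ variables into a series in $N$
variables. We add one integration to the layer, so that it maps series in $N$
variables to series in $N$ variables. The resulting operator $Q$ depends on a
parameter $X$ and is the identity at $X=0$. A linear relation among columns
gives a first order difference equation in $X$, whose coefficients are
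Macdonald operators. So $Q$ is a series in these operators and commutes with
them. At one value of $X$ the added integration disappears, and this
commutation becomes the inductive step.

\begin{remark}\rm
The proof in ref.\ \cite{KK} transfers $D^1$ to the integration variables by
Macdonald's kernel identity and then integrates by parts. For this it must
follow the theta factors under shifts, move contours for $k<-1$, and continue
in $k$. The higher equations then need a nonresonance argument.
For related integrals, refs.\ \cite{MN}, \cite{NSh}, \cite{BDKK} treat all orders
together, with the kernel identities of all orders and again with summation or
integration by parts. Ref.\ \cite{FOS} commutes screened operators with the
currents of the algebra, which also involves discarding total differences.

In the proof below no difference operator is moved onto an integration
variable of the kernel. We need neither kernel identities nor the symmetry of
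the $D^m$ with respect to a weight. The contraction of two screening currents
enters through a single cancellation, the one that gives $Q=1$ at $X=0$.
Like ref.\ \cite{KK}, we take as known the commutativity of (\ref{D}) and the
contraction formulas. The other inputs are the $q$-binomial theorem and
Ramanujan's ${}_1\psi_1$ sum. The parameter $t$ is varied once, in an identity
between rational functions.
\end{remark}

We begin with the one-variable formulas.

\section{$A_1$-case: one screening integral}
\label{sec2}

\subsection{}
Write $(u)_\infty=\prod_{i\ge0}(1-q^iu)$ and
$(u)_m=(u)_\infty/(q^mu)_\infty$ for $m\in\mathbb Z$. As usual,
$\Gamma_q(\nu)=(1-q)^{1-\nu}(q)_\infty/(q^\nu)_\infty$ and
$\Theta(u)=(u)_\infty(q/u)_\infty(q)_\infty$. In this subsection $t$ may be any
complex number other than $0,q,q^2,\dots$. Consider the formal series
\[
\Psi_\sigma(u)=\sum_{m\in\mathbb Z}\frac{(t\sigma)_m}{(q\sigma)_m}\,u^m .
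\]
Its coefficients are rational in $\sigma$ and $t$. They are regular if
$q^i\sigma\ne1$ and $t\sigma\ne q^i$ for all $i\ge1$, and then we call $\sigma$
{\it admissible}. Comparison of coefficients gives
\begin{align}
(1-u)\,\Psi_\sigma(u)&=\sigma(1-tu)\,\Psi_\sigma(qu),\label{diff}\\
(1-q\sigma)\,\Psi_\sigma(u)&=(1-t\sigma)\,u\,\Psi_{q\sigma}(u).\label{cont}
\end{align}
We use three special cases, the last two by the $q$-binomial theorem:
\begin{equation}
\Psi_0(u)=\sum_{m\in\mathbb Z}u^m,\qquad
\Psi_1(u)=\frac{(tu)_\infty}{(u)_\infty},\qquad
\Psi_{1/t}(1/u)=\frac{(qu)_\infty}{(qu/t)_\infty}.
\label{special}
\end{equation}

\subsection{}
Now let $t=q^k$ and $x=q^{(1-k)/2}$, so that $x^2=q/t$. Put
\[
s(u)=\frac{(xtu)_\infty}{(xu)_\infty},\qquad
W_\nu(u)=-\,q^{\nu(\nu+k)/2}\,
\frac{(xq^{-\nu}u)_\infty\,(q^{1+\nu}/xu)_\infty}{(xu)_\infty\,(x/u)_\infty}.
\]
Ramanujan's sum \cite[(5.2.1)]{GR} reads
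\[
\sum_{m\in\mathbb Z}\frac{(a)_m}{(b)_m}\zeta^m=
\frac{(q)_\infty(b/a)_\infty(a\zeta)_\infty(q/a\zeta)_\infty}
{(b)_\infty(q/a)_\infty(\zeta)_\infty(b/a\zeta)_\infty},
\qquad |b/a|<|\zeta|<1 .
\]
Take $a=tq^\nu$, $b=q^{1+\nu}$, $\zeta=x/u$, with $q^\nu$ admissible and
$x<|u|<x^{-1}$. This gives the first of the following formulas, and the other
two restate (\ref{special}):
\begin{equation}
W_\nu(u)=c_k(\nu)\,\Psi_{q^\nu}(x/u),\qquad
s(u/x)=\Psi_1(u),\qquad s(xu)=\Psi_{1/t}(1/u).
\label{dict}
\end{equation}

For example, when $n=2$ and $w(1)=2$, the integral (\ref{wick}) below is
\[
\oint_{|u|=1}W_\nu(u)\,s\Big(\frac{uz_1}{z_2}\Big)\frac{du}{2\pi\ii u}
=c_k(\nu)\sum_{m\ge0}\frac{(t)_m(tq^\nu)_m}{(q)_m(q^{1+\nu})_m}
\Big(\frac{qz_1}{tz_2}\Big)^m,\qquad \nu=\eta_1-\eta_2 .
\]

\section{Vertex operators of the deformed W-algebra}
\label{sec3}
The algebra was introduced in refs.\ \cite{AKOS}, \cite{FF}. Our conventions are
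those of refs.\ \cite{AJMP}, \cite{KK}, with $r=1/(1-k)$ and $q=x^{2r}$.

\subsection{Bosons.}
Let $h_1,\dots,h_n$ be the weights of the vector representation of $sl(n)$.
Thus $(h_i,h_j)=\delta_{ij}-1/n$, $\omega_1=h_1$ and $\alpha_j=h_j-h_{j+1}$.
Put $\{m\}=x^m-x^{-m}$. The oscillators $\beta^j_m$, $1\le j\le n$, $m\neq0$,
satisfy $\sum_jx^{-2jm}\beta_m^j=0$ and
\[
[\beta^j_m,\beta^l_{m'}]=\delta_{m+m',0}\,\frac{m\{(r-1)m\}}{\{rm\}\{nm\}}\times
\begin{cases}\{(n-1)m\},&j=l,\\ -x^{\operatorname{sgn}(j-l)nm}\{m\},&j\ne l.\end{cases}
\]
The Fock space $\mathcal F_\mu$ has highest vector $|\mu\rangle$, written
$|0,\mu\rangle$ in \cite{KK}, and dual vector $\langle\mu|$. The zero modes
enter through operators $E_\gamma(z)$, which commute with the oscillators and
act by
\[
E_\gamma(z)|\mu\rangle=
z^{\frac k2[(\mu+\gamma,\mu+\gamma)-(\mu,\mu)]}\,|\mu+\gamma\rangle .
\]
The basic operators are $U_\gamma(z)=E_\gamma(z)V_\gamma(z)$, where
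\[
V_{\omega_1}(z)=\,:\!\exp\Big(-\sum_{m\ne0}\frac{\beta^1_m}{m}z^{-m}\Big)\!:\,,\qquad
V_{-\alpha_j}(z)=\,:\!\exp\Big(\sum_{m\ne0}\frac{\beta^j_m-\beta^{j+1}_m}{m}(x^jz)^{-m}\Big)\!:\,.
\]
By \cite[Appendix C]{AJMP}, normal ordering of $V_\gamma(z)V_{\gamma'}(uz)$
produces the factor
\begin{equation}
\begin{array}{ll}
g_1(u)&\text{if }\gamma=\gamma'=\omega_1,\\[3pt]
s(u)&\text{if }(\gamma,\gamma')=-1,\\[3pt]
(1-u)\dfrac{(qu/t)_\infty}{(tu)_\infty}=\dfrac1{s(u/x)\,s(xu)}
&\text{if }\gamma=\gamma'=-\alpha_j,
\end{array}
\label{contr}
\end{equation}
and the factor $1$ in the other cases. Here
\[
g_1(u)=\prod_{l\ge0}\frac{(x^{2nl+2}u)_\infty\,(x^{2nl+2n}tu)_\infty}
{(x^{2nl}qu)_\infty\,(x^{2nl+2n}u)_\infty}.
\]

\subsection{Vertex operators.}
Put $[v]=x^{v^2/r-v}\Theta(x^{2v})$. On $\mathcal F_\mu$ one defines
\[
\Phi_{h_i}(z)=\oint U_{\omega_1}(z)U_{-\alpha_1}(y_1)\cdots U_{-\alpha_{i-1}}(y_{i-1})
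\prod_{j=1}^{i-1}\frac{[v_j+\frac12-r\nu_j]}{[v_j-\frac12]}\,\frac{dy_j}{2\pi\ii y_j},
\]
where $y_j=zu_1\cdots u_j$, $u_j=x^{2v_j}$ and $\nu_j=k(\mu,h_i-h_j)$.
The number $r\nu_j$ is the value of the operator $\pi_{ji}$ of \cite{AJMP},
\cite{KK}. Each $u_j$ runs over a circle in $x<|u_j|<x^{-1}$. The radius is
immaterial, and we take $|u_j|=1$.

Let us collect the scalar factors. The operators that contain $u_j$ carry $\mu$
to $\mu+h_i-h_j$, so their zero modes contribute $u_j^{\nu_j+k}$. Normal
ordering contributes $s(u_j)$. The phase factor is
\[
\frac{[v+\frac12-r\nu]}{[v-\frac12]}=
q^{\nu(\nu+k)/2}\,\frac{u^{1-k-\nu}}{x}\,\frac{\Theta(xq^{-\nu}u)}{\Theta(u/x)},
\qquad
\Theta(u/x)=-\frac ux\,(x/u)_\infty(xtu)_\infty(q)_\infty .
\]
The product of the three is $W_{\nu_j}(u_j)$. Therefore
\begin{equation}
\Phi_{h_i}(z)=E_{h_i}(z)\oint
:\!V_{\omega_1}(z)V_{-\alpha_1}(y_1)\cdots V_{-\alpha_{i-1}}(y_{i-1})\!:\
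\prod_{j=1}^{i-1}W_{\nu_j}(u_j)\frac{du_j}{2\pi\ii u_j}.
\label{Phi}
\end{equation}

\section{The matrix elements are Harish Chandra solutions of Macdonald's
difference equations}
\label{sec4}

\begin{theorem}[Kazarnovski-Krol]\label{th1}
Let $0<k<1$, let $\lambda\in\mathbb C^n$ have sum zero, and let $\eta=w\lambda$
with $w\in S_n$.

1. The function $(z_1\cdots z_n)^{k(n-1)/2}M_k(z)$ solves (\ref{Mac}). It is
$z^{\eta+\rho}$ times a power series in the ratios $z_a/z_{a+1}$ which converges
in the zone (\ref{zone}) and has constant term $\prod_{a<b}c_k(\eta_a-\eta_b)$.

2. Let $M_{1-k}$ be the matrix element with the same $q$ and with $1-k$ in place
of $k$, so that $r=1/k$. The same conclusions hold for
\[
(z_1\cdots z_n)^{k(n-1)/2}\prod_{a<b}z_b^{1-2k}\,
\frac{(q^kz_a/z_b)_\infty}{(q^{1-k}z_a/z_b)_\infty}\ M_{1-k}(z),
\]
with constant term $\prod_{a<b}c_{1-k}(\eta_a-\eta_b)$.
\end{theorem}

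\begin{remark}\rm
Wick's rule, the induction over layers and the conjugation that gives part 2
are used as in ref.\ \cite{KK}. The expansion of screened operators by
Ramanujan's sum appears in ref.\ \cite{FOS}. The determinant (\ref{L}) is
standard, see \cite[(3.1)]{KN}. The truncation of series at $t=q^{-m}$ is
familiar from ref.\ \cite{Ch}.

Our $Q$ is a variant of Shiraishi's integral transformation \cite{Sh} and of the
Baxter operators of refs.\ \cite{GLO}, \cite{BDKK}. Their commutation with
Macdonald's operators is obtained from kernel identities in
\cite[\S8]{NSh} and in the work of the authors of \cite{BDKK}, who also use the
degeneration of $Q$ to a raising operator. Relation (\ref{baxter}) is the
counterpart of the Wronski relation of Noumi and Sano \cite{NSa}. They prove
theirs through a functional identity in two sets of variables, and they deduce
commutation from it as we do. We have not seen elsewhere the derivation of
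(\ref{baxter}) from a dependence of columns, or its use as a replacement for the
kernel identity.
\end{remark}

Call $\lambda$ {\it generic} if
$q^{\lambda_i-\lambda_j}\notin q^{\mathbb Z}\cup t^{\pm1}q^{\mathbb Z}$ for $i\ne j$.

\begin{corollary}
For generic $\lambda$ the $n!$ solutions of part 1 are linearly independent
over $\mathbb C$.
\end{corollary}
\proofof{} Their leading coefficients are nonzero, and their exponents are
distinct modulo $\mathbb Z^n$. \done

\proofof{ of theorem \ref{th1}}
We write the equations as a determinant and the matrix element as a product of
layers. Propositions \ref{pQ} and \ref{pL} then carry the determinant through
one layer.

\medskip
\noindent{\it The equations.}
Let $R_N=\mathbb C[[z_1/z_2,\dots,z_{N-1}/z_N]]$ and
$\Delta=\prod_{a<b}(z_b-z_a)$. For $\sigma\in\mathbb C^N$ define an operator on
$R_N$ by
\begin{equation}
L(\sigma)=\frac1\Delta\det\Big[z_a^{\,j}\big(1-\sigma_at^{\,j+1-a}T_a\big)\Big]
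_{1\le a\le N,\ 0\le j\le N-1}.
\label{L}
\end{equation}
Entries in different rows commute. Linearity in the rows and Vandermonde's
formula give
\begin{equation}
L(\sigma)=\sum_I\prod_{a\in I}(-\sigma_a)
\prod_{\substack{a<b\\ a\in I,\,b\notin I}}\frac{1-tz_a/z_b}{1-z_a/z_b}
\prod_{\substack{a<b\\ a\notin I,\,b\in I}}\frac{1-t^{-1}z_a/z_b}{1-z_a/z_b}\ T_I .
\label{Lsum}
\end{equation}
For $N=n$ and any $\eta\in\mathbb C^n$, comparison with (\ref{D}) shows that
\[
L(Xq^\eta)=\sum_m(-X)^mt^{-m(n+1)/2}\,z^{-\eta-\rho}D^mz^{\eta+\rho}.
\]
Hence $L(X\sigma)$ and $L(Y\sigma)$ commute. Being polynomial in $\sigma$ and
$t^{\pm1}$, this identity holds for all $\sigma$ and all $t\ne0$. Moreover,
$z^{\eta+\rho}F$ solves (\ref{Mac}) exactly when
\begin{equation}
L(Xq^\eta)F=\prod_a(1-Xq^{\eta_a})\,F\qquad\text{for all }X.
\label{goal}
\end{equation}

\noindent{\it The integral.}
Apply (\ref{Phi}) to each factor in (\ref{M}). Denote the variables of
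$\Phi_{h_{w(a)}}(z_a)$ by $y_{aj}=z_au_{a1}\cdots u_{aj}$, $0\le j<w(a)$. This
operator acts on the Fock space of weight $\mu+\sum_{b<a}h_{w(b)}$. So its zero
mode gives $z_a$ the exponent $\eta_a-k\frac{a-1}n+k\frac{n-1}{2n}$, and its
parameters are
\begin{equation}
\nu_{aj}=\begin{cases}\eta_a-\eta_p,&a<p,\\ \eta_a-\eta_p-k,&a>p,\end{cases}
\qquad p=w^{-1}(j).
\label{nu}
\end{equation}
By Wick's rule and (\ref{contr}),
$M_k=\prod_az_a^{\eta_a-k(a-1)}\cdot F_k$, where
\begin{equation}
F_k=\oint\prod_{j\ge1}\Bigg[\prod_{a<b}
\frac{s(y_{a,j-1}/y_{bj})\,s(y_{aj}/y_{b,j-1})}
{s(x^{-1}y_{aj}/y_{bj})\,s(xy_{aj}/y_{bj})}\
\prod_aW_{\nu_{aj}}(u_{aj})\frac{du_{aj}}{2\pi\ii u_{aj}}\Bigg].
\label{wick}
\end{equation}
A factor $s$ or $W$ is omitted if one of its variables does not exist. The
function in part 1 is $z^{\eta+\rho}F_k$.

On the contour, $|y_{aj}|=|z_a|$. The contractions (\ref{contr}) are holomorphic
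for $|u|<1$ and equal $1$ at $u=0$. So $F_k$ is holomorphic in the polydisc
$|z_a/z_{a+1}|<1$, which proves convergence. It is also entire in $\lambda$, so
from now on we may take $\lambda$ generic. By (\ref{dict}) its constant term is
$C=\prod c_k(\nu_{aj})$. Each unordered pair $\{a,p\}$ occurs once in
(\ref{nu}), and the symmetry (\ref{c}) gives $C=\prod_{a<b}c_k(\eta_a-\eta_b)$.
For part 1 it remains to prove (\ref{goal}) for $F_k$.

\medskip
\noindent{\it The layers.}
Put $\psi_{ab}=\Psi_1$ for $a<b$ and $\psi_{ab}=\Psi_{1/t}$ for $a>b$. Given
$B\subset\{1,\dots,N\}$ and admissible numbers $\xi_b$, $b\in B$, consider the
map $R_{|B|}\to R_N$,
\begin{equation}
f\longmapsto\CT_y\Bigg[f(y)\prod_{b\in B}\Psi_{\xi_b}(z_b/y_b)\,
\frac{\prod_{a\le N,\ a\ne b}\psi_{ab}(z_a/y_b)}
{\prod_{a\in B,\ a\ne b}\psi_{ab}(y_a/y_b)}\Bigg],
\label{layer}
\end{equation}
where $\CT_y$ is the constant term in $y=(y_b)_{b\in B}$. To see that it is
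defined, put $y_b=z_bu_b$. The two-sided series $\Psi_{\xi_b}(1/u_b)$ are in
different variables. Every other factor is a power series in the
$z_a/z_{a+1}$ whose coefficients are Laurent polynomials in $u$. So the map is
triangular on monomials, and each matrix entry is a finite sum, rational in
$\xi$ and $t$. We use two cases:
\begin{itemize}
\item $Q(\sigma)$: here $B=\{1,\dots,N\}$ and $\xi_b=\sigma_b$;
\item $\Lambda_p(\sigma)$: here $B$ omits only $p$, with
$\xi_b=\sigma_b/\sigma_p$ for $b<p$ and $\xi_b=\sigma_b/(t\sigma_p)$ for $b>p$.
\end{itemize}

In (\ref{wick}) write $x^jy_{aj}$ for $y_{aj}$ and use (\ref{dict}). The $j$-th
bracket becomes $\prod_ac_k(\nu_{aj})$ times the kernel of $\Lambda_p(\sigma)$,
with the $y_{a,j-1}$ as $z$ and the $y_{aj}$ as $y$. Here $\sigma$ lists the
$q^{\eta_a}$ with $w(a)\ge j$ in order of increasing $a$, and $p$ is the place of
$w^{-1}(j)$ in this list. Integrating the Taylor series in the $z_a/z_{a+1}$
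term by term, we find that $F_k/C$ is the image of $1$ under a chain
\begin{equation}
R_1\xrightarrow{\ \Lambda\ }R_2\xrightarrow{\ \Lambda\ }\cdots
\xrightarrow{\ \Lambda\ }R_n .
\label{chain}
\end{equation}
In the next two propositions $t$ is any complex number other than
$0,q,q^2,\dots$.

\begin{proposition}\label{pQ}
If all $\sigma_a$ are admissible, then $Q(\sigma)$ commutes with $L(Y\sigma)$
for every $Y$.
\end{proposition}

\proofof{} First let $\sigma$ be small. The part of the kernel of $Q(\sigma)$
that depends on $z$ is $K(\sigma)=K_1\cdots K_N$, where
\[
K_a=\Psi_{\sigma_a}(z_a/y_a)\prod_{b\ne a}\psi_{ab}(z_a/y_b).
\]
Let $P(\zeta)=\prod_b(1-\zeta/y_b)=\sum_{j=0}^NP_j\zeta^j$. By (\ref{diff}),
applied to each factor of $K_a$,
\[
P(z_a)\,K_a=\sigma_at^{1-a}\,P(tz_a)\,T_aK_a .
\]
This says that the $N+1$ columns
$C_j=\big(z_a^{\,j}(1-\sigma_at^{\,j+1-a}T_a)K_a\big)_{a=1}^N$, $0\le j\le N$,
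satisfy $\sum_jP_jC_j=0$. Since $P_0=1$ and $P_N=(-1)^N/(y_1\cdots y_N)$,
\[
\det(C_0,\dots,C_{N-1})=\frac{\det(C_1,\dots,C_N)}{y_1\cdots y_N}.
\]
The determinants are defined because row $a$ is two-sided only in $z_a/y_a$.
By (\ref{L}) their equality means
\[
L(\sigma)K(\sigma)=\frac{z_1\cdots z_N}{y_1\cdots y_N}\,L(t\sigma)K(\sigma)
=L(t\sigma/q)\,\frac{z_1\cdots z_N}{y_1\cdots y_N}\,K(\sigma).
\]
Replace $\sigma$ by $q\sigma$ and absorb each $z_a/y_a$ by (\ref{cont}).
Multiply by the factors of (\ref{layer}) that depend only on $y$, and take the
constant term. With $\widehat L(\sigma)=L(\sigma)/\prod_a(1-\sigma_a)$ we get
\begin{equation}
\widehat L(q\sigma)\,Q(q\sigma)=\widehat L(t\sigma)\,Q(\sigma).
\label{baxter}
\end{equation}
Furthermore $Q(0)=1$. Indeed, the constant term against $\Psi_0(z_b/y_b)$ sets
$y_b=z_b$, and then the fraction in (\ref{layer}) equals $1$.

Now fix any admissible $\sigma$ and expand $Q(X\sigma)=\sum_{m\ge0}Q_mX^m$ entry
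by entry. As $\widehat L(0)=1$, relation (\ref{baxter}) at $X\sigma$ expresses
$(1-q^m)Q_m$ through $Q_0=1,Q_1,\dots,Q_{m-1}$ and the coefficients of
$L(X\sigma)$. So every $Q_m$ is a polynomial in these coefficients and commutes
with $L(Y\sigma)$. The entries of $[Q(X\sigma),L(Y\sigma)]$ are rational in $X$
and have zero Taylor series. Hence they vanish at $X=1$. \done

\begin{proposition}\label{pL}
Let $\sigma_p\neq0$ and $\sigma_b/\sigma_p\notin q^{\mathbb Z}\cup t^{\pm1}q^{\mathbb Z}$
for $b\ne p$. Let $\sigma'$ be $\sigma$ with $\sigma_p$ deleted. Then
\begin{equation}
L(X\sigma)\,\Lambda_p(\sigma)=(1-X\sigma_p)\,\Lambda_p(\sigma)\,L(X\sigma').
\label{step}
\end{equation}
\end{proposition}

\proofof{} After rescaling $X$ we may assume $\sigma_p=1$.

Let $p=N$. By (\ref{special}), every factor in the kernel of $Q(\sigma)$ that
contains $y_N$ is a power series in $1/y_N$ with constant term $1$. Taking the
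constant term in $y_N$ therefore sets $y_N=\infty$:
\[
Q(\sigma)g=\Lambda_N(\sigma)\big(g|_{z_N=\infty}\big),\qquad g\in R_N .
\]
For $f\in R_{N-1}\subset R_N$, formula (\ref{Lsum}) gives
$(L(X\sigma)f)|_{z_N=\infty}=(1-X)L(X\sigma')f$. So (\ref{step}) is
proposition \ref{pQ} applied to $f$.

For general $p$ we move $z_p$ to the last place. With $q$ and $\sigma$ fixed,
the matrix entries of both sides of (\ref{step}) are rational in $t$. It is thus
enough to treat $t=q^{-m}$, $m=1,2,\dots$, where the hypothesis on $\sigma$
still holds. For these $t$ the series $\Psi_1$ and $\Psi_{1/t}$ terminate.
Applying (\ref{cont}) $m$ times shows that $\Psi_\xi(u)$ is a nonzero multiple
of $u^m\Psi_{\xi/t}(u)$, both for $\xi=1$ and for $\xi=\sigma_b$. Hence for $b>p$
\[
\Psi_1(z_p/y_b)\,\Psi_{\sigma_b/t}(z_b/y_b)=\mathrm{const}\cdot
(z_p/z_b)^m\,\Psi_{1/t}(z_p/y_b)\,\Psi_{\sigma_b}(z_b/y_b).
\]
Let a tilde move the $p$-th coordinate to the end. The last formula says that
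\[
(\Lambda_p(\sigma)f)(z)=\mathrm{const}\cdot Z\cdot
(\Lambda_N(\tilde\sigma)f)(\tilde z),\qquad Z=\prod_{b>p}(z_p/z_b)^m,
\]
with a constant independent of $f$. Both sides are Laurent polynomials in
$z_p$, so the place of $z_p$ in the order of expansion does not matter.
Conjugation by $Z$ gives $Z^{-1}T_bZ=tT_b$ for $b>p$ and
$Z^{-1}T_pZ=t^{p-N}T_p$. It therefore turns the rows of (\ref{L}) into the rows
for $\tilde z$ and $\tilde\sigma$. Reordering them changes the determinant and
$\Delta$ by the same sign. So (\ref{step}), multiplied by $\Delta$, follows from
the case $p=N$. \done

For $N=1$ we have $L(X\sigma)1=1-X\sigma_1$. Applying proposition \ref{pL} along
the chain (\ref{chain}) gives (\ref{goal}) for $F_k$. This proves part 1.

\medskip
\noindent{\it Part 2.}
The function in question is $z^{\eta+\rho}\,G\,F_{1-k}$, where
$G=\prod_{a<b}\gamma(z_a/z_b)$ and $\gamma(u)=(tu)_\infty/(qu/t)_\infty$. The
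function $\gamma$ is holomorphic for $|u|<1$, has $\gamma(0)=1$, and satisfies
\[
(1-tu)\,\gamma(qu)=(1-qu/t)\,\gamma(u),\qquad
(1-u/t)\,\gamma(u/q)=(1-tu/q)\,\gamma(u).
\]
Use these for each pair $a<b$ in (\ref{Lsum}). They show that
$G^{-1}L(\sigma)G$ is $L(\sigma)$ with $q/t$ in place of $t$. So part 2 follows
from part 1 for $1-k$. \done

\begin{thebibliography}{99}

\bibitem{AJMP}
Asai Y., Jimbo M., Miwa T., Pugai Y.
\newblock Bosonization of vertex operators for the $A^{(1)}_{n-1}$ face model.
\newblock {\em J. Phys. A} 29:6595--6616, 1996; hep-th/9606095.

\bibitem{AKOS}
Awata H., Kubo H., Odake S., Shiraishi J.
\newblock Quantum $W_N$ algebras and Macdonald polynomials.
\newblock {\em Comm. Math. Phys.} 179:401--416, 1996.

\bibitem{BDKK}
Belousov N., Derkachov S., Kharchev S., Khoroshkin S.
\newblock Baxter operators in Ruijsenaars hyperbolic system I, II.
\newblock arXiv:2303.06383, arXiv:2303.06382.

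\bibitem{Ch}
Chalykh O.
\newblock Macdonald polynomials and algebraic integrability.
\newblock {\em Adv. Math.} 166:193--259, 2002.

\bibitem{FF}
Feigin B., Frenkel E.
\newblock Quantum W-algebras and elliptic algebras.
\newblock {\em Comm. Math. Phys.} 178:653--678, 1996.

\bibitem{FOS}
Fukuda M., Ohkubo Y., Shiraishi J.
\newblock Generalized Macdonald functions on Fock tensor spaces and duality
formula for changing preferred direction.
\newblock arXiv:1903.05905.

\bibitem{GR}
Gasper G., Rahman M.
\newblock {\em Basic hypergeometric series}, second edition.
\newblock Cambridge University Press, 2004.

\bibitem{GLO}
Gerasimov A., Lebedev D., Oblezin S.
\newblock Baxter operator formalism for Macdonald polynomials.
\newblock arXiv:1204.0926.

\bibitem{KK}
Kazarnovski-Krol A.
\newblock Matrix elements of vertex operators of deformed W-algebra and
Harish Chandra solutions to Macdonald's difference equations.
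\newblock q-alg/9702011.

\bibitem{KN}
Kirillov A.N., Noumi M.
\newblock $q$-Difference raising operators for Macdonald polynomials and the
integrality of transition coefficients.
\newblock q-alg/9605005.

\bibitem{Ma}
Macdonald I.G.
\newblock {\em Symmetric functions and Hall polynomials}, second edition.
\newblock Oxford University Press, 1995.

\bibitem{MN}
Mimachi K., Noumi M.
\newblock An integral representation of eigenfunctions for Macdonald's
$q$-difference operators.
\newblock {\em T\^ohoku Math. J.} 49:517--525, 1997.

\bibitem{NSa}
Noumi M., Sano A.
\newblock An infinite family of higher-order difference operators that commute
with Ruijsenaars operators of type $A$.
\newblock arXiv:2012.03135.

\bibitem{NSh}
Noumi M., Shiraishi J.
\newblock A direct approach to the bispectral problem for the
Ruijsenaars-Macdonald $q$-difference operators.
\newblock arXiv:1206.5364.

\bibitem{Ru}
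Ruijsenaars S.N.M.
\newblock Complete integrability of relativistic Calogero-Moser systems and
elliptic function identities.
\newblock {\em Comm. Math. Phys.} 110:191--213, 1987.

\bibitem{Sh}
Shiraishi J.
\newblock A commutative family of integral transformations and basic
hypergeometric series I, II.
\newblock math/0501251, math/0502228.

\end{thebibliography}
\end{document}
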